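\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Rem}[equation]{Remark}

\def\RR{{\bf R}}
\def\ZZ{{\bf Z}}
\def\SS{{\bf S}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Simple closed geodesics of unbounded index]
{Simple closed geodesics of unbounded Morse index: a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $\gamma$ be a geodesic in a surface $M^2$ with Gauss curvature $K$.
When $\gamma$ is pushed in the normal direction with speed $u$, the second
derivative of its length is $\int_{\gamma}((u')^2-K\,u^2)$. The
{\it Morse index} of $\gamma$ is the largest dimension of a space of
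compactly supported $u$ on which this quadratic form is negative definite.
(On a closed geodesic every $u$ has compact support.) A geodesic of positive
index is called {\it unstable}.

We give a short proof of the following theorem of Colding and Hingston,
\cite{CH1}:

\begin{Thm} \label{t:main}
Every surface $M^2$ carries a smooth metric that has both
\begin{enumerate}
\item a geodesic lamination with infinitely many unstable leaves, and
\item simple closed geodesics of arbitrarily high Morse index.
\end{enumerate}
\end{Thm}

As in \cite{CH1}, our unstable leaves are noncompact. A small addition to the
argument shows that every integer $k\geq 0$ occurs as the index of a simple
closed geodesic; see Remark \ref{r:exact}. The method of \cite{CH1} gives an
index in each interval $[k-2,k]$.

Here a {\it lamination} is a family of disjoint smooth curves, its leaves,
whose union is closed and which look like parallel line segments in suitable
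local charts. It is {\it geodesic} if all of the leaves are geodesics.
Minimal laminations of $3$-manifolds are defined in the same way, with
minimal surfaces as leaves.

The metrics are built on a disk with three holes, which is then embedded in
$M^2$. Crossing with a circle, as in \cite{CH1}, we also recover the
three-dimensional theorem of that paper:

\begin{Thm} \label{t:three}
Every $3$-manifold $M^3$ carries a smooth metric that has both a minimal
lamination with infinitely many unstable leaves and embedded minimal tori of
arbitrarily high Morse index. The leaves and the tori are totally geodesic.
\end{Thm}

The question of index bounds was raised by Pitts and Rubinstein,
\cite{PiRu}, in connection with spherical space forms. In dimension three
there are further examples without such bounds, due to
Hass--Norbury--Rubinstein \cite{HNR}, Colding--De Lellis \cite{CD}, and
Qiu--Yin \cite{QY}. Their index comes from small necks in the minimal
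surfaces, a mechanism that is not available for geodesics. For positive
results on surfaces with generic metrics see \cite{CH2}. We know of no proof
of Theorem \ref{t:main} other than the original one.

That proof starts from a surface of revolution with two necks of equal
length. Some geodesics spiral from one neck to the other, and an arbitrarily
small bump makes such a geodesic unstable. Infinitely many bumps give (1).
For (2), a curve that runs $2m$ times between the necks is made to cross a
bump on each passage. Since the metric is fixed in advance, the geodesic has
to be found. This takes the curve shortening flow with barriers in a covering
space, the relative homology of a $2m$-parameter family of curves, Morse
theory, and an approximation by bumpy metrics.

We take the equal necks and the bumps from \cite{CH1} and make two changes.
First, we use infinitely many necks. A curve can then meet many bumps and
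still be a graph given by an explicit integral. Second, we choose the curves
and the bumps together, so that every bump vanishes on every curve. The
curves are then geodesics automatically, and their index is read off from the
second variation. None of the machinery listed above is needed, and no result
of the papers cited here is used in the proof.

Several other ingredients have precedents. Dividing a torus by a point
reflection is the classical way to obtain long simple closed geodesics on an
isosceles tetrahedron; see \cite{Pr}, \cite{AP}. Geodesics of an invariant
metric are closed up by the intermediate value theorem in \cite{HNR}.
Conformal changes that preserve a geodesic or a minimal surface and shift its
Jacobi operator are standard; see for instance \cite{IMN}, \cite{Ko}. Fixing
the size of a perturbation first, and a very large winding number afterwards,
is familiar from \cite{AK}.

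\vskip2mm
In what follows $\SS^1=\RR/2\pi\ZZ$, all functions and metrics are
$C^{\infty}$, and $C^k$ norms are taken in the coordinates $(x,y)$ on
$\SS^1\times\SS^1$. The construction fits inside a coordinate ball, so $M$
need not be compact or orientable.

\section{Index of graphs on a torus of revolution} \label{s:graphs}

This section describes a family of geodesics on a torus, and shows that a
small conformal change makes them unstable between two consecutive necks.

Fix numbers $0<a_1<a_2<\cdots$ that converge to some $a_{\infty}<\pi$. Let
$v\geq 0$ be a smooth, even, $2\pi$-periodic function whose zeros in
$[0,\pi]$ are exactly $a_1,a_2,\dots$ and $a_{\infty}$. On the torus
$T=\SS^1\times \SS^1$ put
\begin{equation}
g_0=\rho(x)\,(dx^2+dy^2)\, ,\qquad \rho=1+v^2\, .
\end{equation}
The circles $\{x=a_j\}$, $1\leq j\leq\infty$, are geodesics because
$\rho'(a_j)=0$. We call them the {\it necks}. Between them lie the open
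cylinders $B_j=I_j\times\SS^1$, where $I_j=(a_j,a_{j+1})$. Let $B$ be the
union of the $B_j$.

The other geodesics that we need are graphs $y=y(x)$ satisfying Clairaut's
relation
\begin{equation} \label{e:clairaut}
y'=\frac{c}{\sqrt{\rho-c^2}}
\end{equation}
for a constant $0<c\leq 1$. The right side increases strictly with $c$, and
equals $1/v$ when $c=1$. In that case we only consider graphs over the
intervals $I_j$.

\begin{Lem} \label{l:second}
Let $\sigma$ be a graph satisfying \eqref{e:clairaut}, and let $\phi\geq 0$
be a function near $\sigma$ that vanishes on $\sigma$. Then $\sigma$ is a
geodesic of $e^{-2\phi}g_0$. For compactly supported $w$, the second
derivative at $s=0$ of the length of the graph of $y+s\,w$ is
\begin{equation} \label{e:Q}
Q(w)=\int\left(\frac{(\rho-c^2)^{3/2}}{\rho}\,(w')^2
-\frac{\rho}{\sqrt{\rho-c^2}}\,\phi_{yy}\,w^2\right)dx\, ,
\end{equation}
where $\phi_{yy}$ is evaluated on $\sigma$. The Morse index of $\sigma$ is
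the index of $Q$.
\end{Lem}

\begin{proof}
The length of a graph is $\int e^{-\phi(x,y)}F(x,y')\,dx$, where
$F(x,p)=\sqrt{\rho(x)(1+p^2)}$. Along $\sigma$ we have
$1+(y')^2=\rho/(\rho-c^2)$, and so
\[
F=\frac{\rho}{\sqrt{\rho-c^2}}\, ,\qquad F_p=c\, ,\qquad
F_{pp}=\frac{(\rho-c^2)^{3/2}}{\rho}\, .
\]
Since $\phi$ attains its minimum value $0$ on $\sigma$,
\[
e^{-\phi(x,y+sw)}=1-\tfrac12\,s^2\,\phi_{yy}\,w^2+O(s^3)\, .
\]
Hence the first derivative of length is $c\int w'\,dx=0$ and the second is
\eqref{e:Q}. As $\partial_y$ is transverse to $\sigma$, every normal field is
the normal part of exactly one field $w\,\partial_y$. Thus $\sigma$ is a
geodesic. The last claim follows because the second variation at a geodesic
depends only on the normal part of the variation field.
\end{proof}

{\sc Closing the Graphs.} The integral of $c/\sqrt{\rho-c^2}$ over $[0,\pi]$
is a continuous increasing function of $c\in[0,1)$ that vanishes at $c=0$. By
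monotone convergence its limit as $c\to 1$ is $\int_0^{\pi}dx/v$, which is
infinite since $v(x)\leq C\,|x-a_1|$. So there are constants $c_n\to 1$ in
$(0,1)$ for which
\begin{equation}
Y_n(x)=\int_0^x\frac{c_n}{\sqrt{\rho-c_n^2}}
\qquad\text{satisfies}\qquad Y_n(\pi)=n\,\pi\, .
\end{equation}
The integrand is even and periodic. Therefore $Y_n$ is odd and
$Y_n(x+2\pi)=Y_n(x)+2\pi n$, and each graph $y=Y_n(x)+\tau$ is a simple
closed curve in $T$.

By a diagonal argument we may pass to a subsequence along which, for every
$j$, the value of $Y_n$ at the midpoint of $I_j$ converges modulo $2\pi$.
From now on $n$ runs through this subsequence. On compact subsets of $I_j$ we
have $Y_n'\to 1/v$ smoothly, so $Y_n$ converges there, modulo $2\pi$, to a
function $Y_{\infty}$ with $Y_{\infty}'=1/v$. Set $c_{\infty}=1$ and
\begin{equation}
h_n(x,y)=\cos\,(y-Y_n(x))\, .
\end{equation}
For finite $n$ this is a function on $T$, while $h_{\infty}$ is a function on
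$B$. By construction,
\begin{equation} \label{e:conv}
h_n\to h_{\infty}\quad\text{smoothly on compact subsets of }B\, .
\end{equation}
For $|t|<1$, the level set $\{h_n=t\}$ consists of the graphs
$y=Y_n(x)\pm\arccos t$. They satisfy \eqref{e:clairaut} with $c=c_n$.

The next lemma is the source of all of the index.

\begin{Lem} \label{l:bump}
Let $|t|\leq 1/2$, and let $\chi\geq 0$ be a function on $B_j$ that is
positive at some point of $\{h_{\infty}=t\}$. Then the following holds for
$n=\infty$, and for all finite $n$ beyond a bound that depends only on $j$,
$t$, and $\chi$.

If $\phi\geq\chi\,(h_n-t)^2$ on $B_j$ and $\phi$ vanishes on
$B_j\cap\{h_n=t\}$, then one of the two graphs in $B_j\cap\{h_n=t\}$ has a
variation, compactly supported in $B_j$, with $Q<0$ in the metric
$e^{-2\phi}g_0$.
\end{Lem}

\begin{proof}
Choose $\tau=\pm\arccos t$ so that $\chi$ is positive somewhere on the graph
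of $Y_{\infty}+\tau$, and put $y_n=Y_n+\tau$. The function
$\phi-\chi\,(h_n-t)^2$ is nonnegative and vanishes on the graph of $y_n$. So
on this graph
\[
\phi_{yy}\geq 2\,\chi\,(\partial_y h_n)^2=2\,(1-t^2)\,\chi\geq\chi\, .
\]
Since $\rho\geq 1$, it follows from \eqref{e:Q} that, for
$w\in C_c^{\infty}(I_j)$,
\begin{equation} \label{e:qn}
Q(w)\leq\int_{I_j}(\rho-c_n^2)^{3/2}\,(w')^2\,dx
-\int_{I_j}\chi(x,y_n(x))\,w^2\,dx\, .
\end{equation}
The right side does not involve $\phi$, and for fixed $w$ it converges to its
value at $n=\infty$. It is therefore enough to find one $w$ that makes it
negative when $n=\infty$.

In that case the first integral is $\int v^3\,(w')^2\,dx$. Take
$w\in C_c^{\infty}(I_j)$ with $|w'|\leq 2/\delta$ and with $w=1$ at distance
at least $\delta$ from $\partial I_j$. Then $w'$ is supported in two
intervals of length $\delta$, on which $v\leq C\,\delta$. So the first
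integral is $O(\delta^2)$ as $\delta\to 0$, while the second stays above a
positive constant.
\end{proof}

\section{Metrics with geodesics of high index} \label{s:metrics}

We now prove Theorems \ref{t:main} and \ref{t:three}. The first step is to
move the curves of Section \ref{s:graphs} from the torus to a planar domain.

{\sc The Surface.} The involution $\iota(x,y)=(-x,-y)$ of $T$ preserves $g_0$
and, since $Y_n$ is odd, it preserves $h_n$ for finite $n$. Its four fixed
points have $x,y\in\{0,\pi\}$, and $h_n=\pm 1$ at each of them. Near $x=0$
and $x=\pi$ we have $v>0$ and $0<Y_n'<1/v$, so the $h_n$ have a common
Lipschitz bound there. We can therefore fix small disjoint closed disks,
centered at the four fixed points, on which $|h_n|>1/2$ for all finite $n$.
We also take them disjoint from the cylinder
$A=[a_1,a_{\infty}]\times\SS^1$.

Let $S$ be the quotient by $\iota$ of $T$ with the interiors of these disks
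removed. The space $T/\iota$ is the cylinder $[0,\pi]\times\SS^1$ with each
boundary circle folded in half, so it is a sphere. Hence $S$ is a disk with
three holes. The metric $g_0$ and the functions $h_n$, $n<\infty$, descend
smoothly to $S$. The cylinder $A$, which is the union of $B$ and the necks,
projects injectively, and we regard it as a subset of the interior of $S$.

If $n$ is finite and $|t|\leq 1/2$, then the two closed graphs
$y=Y_n(x)\pm\arccos t$ are disjoint, miss the four disks, and are
interchanged by $\iota$. Consequently:
\begin{equation} \label{e:simple}
\{h_n=t\}\text{ is a single simple closed curve in the interior of }S\, .
\end{equation}
Either graph projects diffeomorphically onto this curve, and the projection
is a local diffeomorphism. So Lemmas \ref{l:second} and \ref{l:bump} apply to
metrics $e^{-2\phi}g_0$ on $S$.

The lamination comes directly from the case $n=\infty$ of Lemma \ref{l:bump}.

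\begin{Cor} \label{c:lam}
There is a metric on $S$ for which the interior of $S$ contains a compact
geodesic lamination with infinitely many noncompact unstable leaves.
\end{Cor}

\begin{proof}
For each $j$ choose $\chi_j\geq 0$ with compact support in $B_j$, positive at
some point of $\{h_{\infty}=0\}$, and so small that
$\|\chi_j\,h_{\infty}^2\|_{C^j}\leq 2^{-j}$. Then
$\phi=\sum_j\chi_j\,h_{\infty}^2$ is smooth on $S$.

Let $\cL$ consist of all the necks and, for each $j$, the two graphs in
$B_j\cap\{h_{\infty}=0\}$. Their union is compact, since it is $A$ minus the
open set $\{h_{\infty}\neq 0\}$. Each of these curves is a complete orbit of
the nowhere vanishing vector field $v\,\partial_x+\partial_y$, so flow boxes
for this field show that $\cL$ is a lamination. Both $\phi$ and $d\phi$
vanish on the leaves, which therefore remain geodesics in $e^{-2\phi}g_0$. By
Lemma \ref{l:bump}, every $B_j$ contains an unstable leaf.
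\end{proof}

We turn to the closed geodesics. The $k$-th curve will get one bump in each
of $B_1,\dots,B_k$, and it has to avoid the bumps made for the other curves.
For large $n$ the curve $\{h_n=t\}$ is close to $\{h_{\infty}=t\}$ on any
given compact subset of $B$, so we can keep it off the earlier bumps by using
a new value of $t$. The later bumps are simply placed off the curve.

\begin{Thm} \label{t:closed}
There is a metric on $S$ for which the interior of $S$ contains, for every
$k\geq 1$, a simple closed geodesic $\gamma_k$ of Morse index at least $k$.
\end{Thm}

\begin{proof}
Fix pairwise disjoint open intervals $J_1,J_2,\ldots\subset(-1/2,1/2)$ and
points $t_k\in J_k$. We will choose, by induction on $k$, a function
$\chi_k\geq 0$ with compact support in $B$ and then a finite $n_k$, and set
\begin{equation}
\gamma_k=\{h_{n_k}=t_k\}\, ,\qquad \phi_k=\chi_k\,(h_{n_k}-t_k)^2\, .
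\end{equation}
By \eqref{e:simple}, $\gamma_k$ is a simple closed curve.

{\it The choice of $\chi_k$.} In $B_j$ the curves
$\gamma_1,\dots,\gamma_{k-1}$ form finitely many graphs of slope less than
$1/v$. They meet the graph $y=Y_{\infty}(x)+\arccos t_k$, which has slope
$1/v$, transversally and hence in a discrete set. For $j=1,\dots,k$ pick a
point $p_j\in B_j$ that lies on this graph and on none of the earlier curves.
Choose $\chi_k\geq 0$ positive at $p_1,\dots,p_k$, with compact support in
the open set
\begin{equation} \label{e:support}
\{h_{\infty}\in J_k\}\setminus(\gamma_1\cup\dots\cup\gamma_{k-1})\, .
\end{equation}
By \eqref{e:conv}, the $h_n$ are bounded in $C^k$ on this support. After
multiplying $\chi_k$ by a small positive constant, we therefore have
\begin{equation} \label{e:small}
\|\chi_k\,(h_n-t_k)^2\|_{C^k}\leq 2^{-k}\qquad\text{for all }n\, .
\end{equation}

{\it The choice of $n_k$.} For $l<k$, the function $h_{\infty}$ maps the
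compact set $\supp\chi_l$ into the open interval $J_l$. By \eqref{e:conv}, so
does $h_n$ when $n$ is large. Take $n_k$ so large that this holds for every
$l<k$, and that the conclusion of Lemma \ref{l:bump} holds for $t_k$,
$\chi_k$, and $j=1,\dots,k$. Since $t_k\notin J_l$, the curve $\gamma_k$
misses $\supp\chi_l$ for $l<k$. This completes the induction.

By \eqref{e:support}, $\gamma_k$ also misses $\supp\chi_l$ for $l>k$, and
$\phi_k$ itself vanishes on $\gamma_k$. So the function
$\phi=\sum_l\phi_l$, which is smooth by \eqref{e:small}, satisfies
\[
\phi\geq\phi_k\geq 0\qquad\text{and}\qquad\phi|_{\gamma_k}=0
\qquad\text{for every }k\, .
\]
By Lemma \ref{l:second}, each $\gamma_k$ is a geodesic of $e^{-2\phi}g_0$. By
Lemma \ref{l:bump}, it has a variation with $Q<0$ supported in each of
$B_1,\dots,B_k$. These $k$ variations have disjoint supports, so $Q$ is
negative definite on their span.
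\end{proof}

\begin{proof}
(of Theorem \ref{t:main}).
Since $S$ is planar, a coordinate disk in $M^2$ contains two disjoint copies
of $S$. Give one the metric of Corollary \ref{c:lam} and the other the metric
of Theorem \ref{t:closed}. Extend to a metric on $M^2$ by a partition of
unity. The lamination and the $\gamma_k$ lie in the interiors of the two
copies, so they are still geodesic and their indices are unchanged.
\end{proof}

\begin{proof}
(of Theorem \ref{t:three}).
The product $S\times\SS^1$ lies in a solid torus, so a coordinate ball in
$M^3$ contains two disjoint copies of it. Give them the products of the two
metrics above with the unit circle, and extend to $M^3$. If $\gamma$ is one
of our geodesics, then $\gamma\times\SS^1$ is totally geodesic, and the Ricci
curvature in its normal direction is the curvature $K$ of $S$. For a normal
speed $u$ that is constant on the circles, the second variation of area is
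thus $2\pi\int_{\gamma}((u')^2-K\,u^2)$. It follows that the index of
$\gamma\times\SS^1$ is at least that of $\gamma$. The lamination
$\cL\times\SS^1$ and the tori $\gamma_k\times\SS^1$ are as required.
\end{proof}

\begin{Rem} \label{r:exact}
Two more requirements on $\chi_k$ make the index of $\gamma_k$ exactly $k$.

First, take $\supp\chi_k$ inside $B_1\cup\dots\cup B_k$ and disjoint from the
graphs of $Y_{\infty}-\arccos t_k$. If $n_k$ is large, then it is also
disjoint from the graph of $Y_{n_k}-\arccos t_k$. Choose compact intervals
$I_j'\subset I_j$, $j\leq k$, whose union contains the $x$-projection of
$\supp\chi_k$. Lift $\gamma_k$ and $\chi_k$ to $T$, the curve as the closed
graph of $Y_{n_k}+\arccos t_k$. On this graph
$\phi_{yy}=2\,(1-t_k^2)\,\chi_k$, which vanishes unless $x$ lies in some
$I_j'$. On $I_j'$, whatever $n_k$ is, the coefficient of $(w')^2$ in
\eqref{e:Q} is at least $v^3/\rho$, and that of $w^2$ is at least
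$-2\rho\chi_k/v$.

Second, take $\chi_k$ so small that $\pi^2\max\,(2\rho\chi_k/v)$ is at most
the minimum of $v^3/\rho$ over $I_1'\cup\dots\cup I_k'$. If $w$ vanishes at
the left endpoint of every $I_j'$, then
$\int_{I_j'}w^2\leq\pi^2\int_{I_j'}(w')^2$, and so $Q(w)\geq 0$. Such $w$
form a subspace of codimension $k$, so the index is at most $k$. Starting the
induction at $k=0$, with $\chi_0=0$, gives a geodesic of index $0$ as well.
\end{Rem}

\begin{Rem}
The necks remain closed geodesics in our metrics and accumulate at
$\{x=a_{\infty}\}$, so these metrics are not bumpy. We do not address the
suggestion in \cite{CH1} that the metric in Theorem \ref{t:main} could be
chosen bumpy.
\end{Rem}

\end{document}
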